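\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[width=5.65in,height=8.1in,centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{{\lvert #1 \rvert}}
\newcommand{\norm}[1]{{\lVert #1 \rVert}}
\newcommand{\set}[1]{{\left\{ #1 \right\}}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\def\cprime{$'$}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\rk}{rk}

\title{The spectrum of a random walk on a building}
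\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We extend the spectral theory of the Bidigare-Hanlon-Rockmore random walk to
finite thick buildings, with arbitrary weights on the faces. The transition
matrix is block triangular, with one block for each conjugacy class of
involutions in the Weyl group. The blocks are built from Steinberg modules, and
for an irreducible building they are irreducible, apart from at most one
scalar block. The eigenvalues are real for all weights if and only if the
Coxeter diagram has at most one edge. In high rank, every Markov chain with
positive rational transition probabilities is a lumping of such a walk.
Nevertheless, the Brown-Diaconis convergence bound has an analogue in every
rank.
\end{abstract}
\maketitle

\section{Introduction}
Bidigare, Hanlon and Rockmore~\cite{BHR99} discovered that the Tsetlin library,
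the inverse riffle shuffle and a number of other Markov chains come from a single
construction. One picks a random face $F$ of a real hyperplane arrangement, and
moves from the current chamber $C$ to the nearest chamber $FC$ having $F$ as a
face. This BHR walk is seldom reversible, and yet its eigenvalues are real:
there is one for each flat, and it is linear in the weights. Brown and
Diaconis~\cite{BD98} found the stationary distribution and bounded the rate of
convergence. Denham~\cite{De12} showed that the walk preserves the filtration
of Varchenko and Gel\cprime fand~\cite{VG87}, and used their flag cochains to
write down the eigenvectors.

The product $FC$ goes back to Tits~\cite{Ti74}, who defined it in any building.
So the walk makes sense there as well, for example on complete flags over a
finite field, and Diaconis put this generalization forward in his 1998 ICM
address~\cite{Di98}. The obstacle is that the face product of a building is
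not associative in general, so Brown's theory of left-regular
bands~\cite{Br00} does not apply. Some special weights are understood, most
notably weights on the points of a projective space, which give the
$q$-Tsetlin library: see \cite{Br00,Lu06,BCR23,ABGS26}, and \cite{Ma01} for
related shuffles. We know of no earlier spectral theory for arbitrary weights.

Our aim is to supply one for all finite thick buildings. The
Varchenko-Gel\cprime fand filtration still exists, but thickness changes its
layers. The main result, Theorem~\ref{th:main}, says that flats are replaced
by conjugacy classes of involutions in the Weyl group, and flag cochains by
Steinberg cycles. It gives each diagonal block of the transition matrix and
its size. For an irreducible building, it also shows that the nonscalar blocks
cannot be split any further independently of the weights.

We then decide which other features of the BHR walk persist. The eigenvalues
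are real for all weights exactly when the Coxeter diagram has at most one edge
(Theorem~\ref{th:real}). Thus they are always real in rank two, while every
irreducible thick building of higher rank carries a walk with nonreal
eigenvalues. As the rank grows, the walks contain every Markov chain with
positive rational transition probabilities (Theorem~\ref{th:universal}), so a
general formula for individual eigenvalues cannot be expected. The convergence
bound of \cite{BD98}, on the other hand, carries over to every rank
(Theorem~\ref{th:coupling}).

\section{Background and notation}
\subsection{The face product}
Our reference for buildings is \cite{AB08}. Throughout, $\Delta$ is a finite
building of type $(W,S)$ and rank $r=\abs{S}$, with chamber set $\cC$, Weyl
distance $\delta$, and gallery distance $d=\ell\circ\delta$. We assume $\Delta$
is {\em thick}: each panel has at least three chambers. For $J\subseteq S$, let
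$\omega_J$ be the longest element of the parabolic subgroup $W_J$. For $u\in W$,
let $\Des(u)=\set{s\in S\colon \ell(us)<\ell(u)}$.

We identify each face with its residue, the set of chambers having it as a
face. A face has {\em type} $J$ if it is a $J$-residue, and then its rank is
$\rk F=\abs{J}$. So chambers have rank $0$, panels have rank $1$, and the empty
simplex is the face $\cC$, of rank $r$. Let $\cF$ be the set of all faces. Each
face is a thick building in its own right.

The following facts are standard: see \cite{Ti74,DS87} and
\cite[Chapters~4, 5]{AB08}.
\begin{enumerate}
\item[(B1)] If $F$ has type $J$ and $C\in\cC$, there is a unique chamber
$FC\in F$ for which $\Des(\delta(C,FC))\cap J=\emptyset$. For all $D\in F$, we
have $\delta(C,D)=\delta(C,FC)\delta(FC,D)$ and $d(C,D)=d(C,FC)+d(FC,D)$. We
write $p_F(C)=FC$.
\item[(B2)] If $G\subseteq F$, then $p_Gp_F=p_G$.
\item[(B3)] For any faces $F,G$, the set $FG:=p_F(G)$ is a face. It can be
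computed in any apartment containing $F$ and $G$, by the face product of the
reflection arrangement. The maps $p_F$ and $p_G$ restrict to mutually inverse
isometries between $GF$ and $FG$, so $\rk FG=\rk GF$. On $G$, we have
$p_F=p_Fp_{GF}$.
\item[(B4)] Any two faces of the same type have a common opposite.
\end{enumerate}
Faces $F$ and $G$ are {\em parallel} if $FG=F$ and $GF=G$. Equivalently, they
span the same flat in an apartment. Opposite faces are parallel, and so are $FG$
and $GF$ for any $F,G$. A {\em projectivity} is a composite of projections
$F_0\to F_1\to\cdots\to F_m$ in which consecutive faces are parallel.

\begin{example}\label{ex:flags}
In the building of $\FF_q^n$, faces correspond to partial flags and chambers to
complete flags, and $W=S_n$. The flag $FC$ is the Jordan-H\"older refinement of
$F$ by $C$. Its members are the subspaces $(L\cap B)+A$, where $L$ is a member of
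$C$ and $A\subset B$ are consecutive members of $F$ (counting $0$ and $\FF_q^n$
as members of every flag).
\end{example}

\subsection{The random walk}
Let $V$ be the real vector space with orthonormal basis $\cC$, and let $V(F)$ be
the span of the chambers in $F$. We extend each $p_F$ linearly. Given a
probability distribution $w$ on $\cF$, the walk takes $C$ to $FC$ with
probability $w_F$, so its transition matrix is
\[
K=\sum_{F\in\cF}w_F\,p_F.
\]
By a {\em module} we mean a vector space with an operator $p_F$ for each
$F\in\cF$. Then $K$ acts on every module, and the submodules of $V$ are the
subspaces that $K$ preserves for all choices of $w$.

\subsection{Involutions}
We count the identity as an involution. For an involution $u\in W$, let $k(u)$
be the dimension of its $(-1)$-eigenspace in the reflection representation.

Let $W_J(t)=\sum_{u\in W_J}t^{\ell(u)}$, and let $e(J)$ be the order of vanishing
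of $W_J(t)$ at $t=-1$. This is the number of even degrees of $W_J$, so
$e(J)\leq\abs{J}$. If $I\subseteq J$, then $W_I(t)$ divides $W_J(t)$, so
$e(I)\leq e(J)$. We call $J$, and any face of type $J$, {\em even} if
$e(J)=\abs{J}$. By the next lemma, this means that $\omega_J$ acts as $-1$ in the
reflection representation of $W_J$.

\begin{lemma}\label{lem:inv}
Let $J\subseteq S$.
\begin{enumerate}
\item[(a)] We have $k(\omega_J)=e(J)$, and every involution $u\in W_J$ with
$k(u)=e(J)$ is conjugate to $\omega_J$.
\item[(b)] Every involution in $W_J$ is conjugate to $\omega_I$ for some even
$I\subseteq J$.
\item[(c)] For $0\leq k\leq e(J)$, the set $J$ has an even subset of size $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $J\neq\emptyset$, the element $\omega_J$ is regular of order $2$ in $W_J$, so
(a) is a case of Springer's theorem \cite[Theorem~4.2]{Sp74}. Part (b) is due to
Richardson~\cite{Ri82}. Together they give an even subset of size $e(J)$. If
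$I$ is even and $s\in I$, then $s\omega_I$ is an involution with
$k(s\omega_I)=\abs{I}-1$. So (c) follows from (b) by descending induction.
\end{proof}

For a conjugacy class $c$ of involutions, let $k(c)$ be the common value of $k$
on $c$. Let $\cF_c$ be the set of faces whose type $J$ is even and satisfies
$\omega_J\in c$. This set is nonempty, and its faces have rank $k(c)$.

\begin{lemma}\label{lem:classes}
If $F\in\cF_c$, then $\cF_c$ is the set of faces that can be reached from $F$ by
a projectivity.
\end{lemma}
\begin{proof}
In an apartment, a face belongs to $\cF_c$ exactly when the flat it spans is the
fixed space of an element of $c$. So $\cF_c$ is closed under parallelism. Since
$W$ permutes these flats transitively, any two types occurring in $\cF_c$ are the
types of two parallel faces. Faces of the same type are joined by a projectivity,
by (B4).
\end{proof}

\subsection{Steinberg cycles}
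For $u\in W$, the Hecke operator $T_u$ on $V$ is given by
$T_uC=\sum_{\delta(C,D)=u}D$. If $u=s_1\cdots s_m$ is a reduced expression, then
$T_u=T_{s_m}\cdots T_{s_1}$. For $s\in S$, the operator $T_s$ is symmetric, and on
an $s$-panel $P$ its eigenvalues are $-1$ and $\abs{P}-1\geq2$.

The {\em Steinberg module} $\St(F)$ consists of those $x\in V(F)$ whose
coordinates sum to zero on every panel contained in $F$. For a chamber,
$\St(C)=\R C$. An isometry of faces preserves panels, since these are the
maximal sets of mutually adjacent chambers. It therefore identifies the
Steinberg modules. Put
\[
\St_J=\bigoplus_{F\text{ of type }J}\St(F)
=\set{x\in V\colon T_sx=-x\text{ for all }s\in J}.
\]

We will use a basis of $V$ adapted to all of these spaces at once. The
construction is familiar from the Solomon-Tits theorem: compare
\cite{So69,Bj84}. Fix a chamber $C_0$. For $C\in\cC$, let
$J(C)=\Des(\delta(C_0,C))$, and let $F$ be the face of type $J(C)$ with
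$C\in F$. By (B1), $C$ and $FC_0$ are opposite in $F$, so they lie in a unique
apartment $\Sigma$ of $F$. Let
\[
b(C)=\sum_{D\in\Sigma}(-1)^{d(C,D)}D\in\St(F).
\]

\begin{lemma}\label{lem:basis}
For each $I\subseteq S$, the vectors $b(C)$ with $J(C)\supseteq I$ form a basis
of $\St_I$. In particular, the vectors $b(C)$ form a basis of $V=\St_\emptyset$.
\end{lemma}
\begin{proof}
These vectors lie in $\St_I$. By (B1), every chamber of $\Sigma$ other than $C$
is closer to $C_0$ than $C$ is, so they are independent.

Given a nonzero $x\in\St_I$, let $C$ be a chamber in its support farthest from
$C_0$. For $s\in I$, the $s$-panel $P$ through $C$ contains a second chamber of
the support. Hence $C\neq PC_0$, which means $s\in J(C)$. Subtracting $x_Cb(C)$
from $x$ removes $C$ from the support and introduces only chambers closer to
$C_0$. The claim follows by induction.
\end{proof}

\subsection{The filtration}
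For $k\geq0$, define
\[
V^k=\set{x\in V\colon p_Fx=0\text{ whenever }\rk F<k}.
\]
Then $V=V^0\supseteq V^1\supseteq\cdots\supseteq V^{r+1}=0$, and $V^1$ consists of
the vectors with coordinate sum zero. For a hyperplane arrangement, the same
definition gives the dual Varchenko-Gel\cprime fand filtration used in
\cite{De12}. We write $V^k(F)$ for the corresponding subspace of $V(F)$, formed in
the building $F$.

\begin{lemma}\label{lem:submodule}
For every face $F$, we have $p_FV^k\subseteq V^k\cap V^k(F)$. In particular, $V^k$
is a submodule of $V$.
\end{lemma}
\begin{proof}
Let $x\in V^k$ and $\rk G<k$. By (B3) and (B2),
$p_Gp_Fx=p_Gp_{FG}p_Fx=p_Gp_{FG}x$. This is zero, since $\rk FG=\rk GF<k$.
\end{proof}

\section{A block decomposition for the random walk}
\subsection{The action of faces on Steinberg cycles}
In this section we show that the Steinberg cycles of even faces have the two
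properties of flag cochains on which \cite{De12} rests. A projection either
transports such a cycle or kills it (Corollary~\ref{cor:transport}), and these
cycles span the filtration (Proposition~\ref{prop:span}).

\begin{lemma}\label{lem:restrict}
Let $F\subseteq G$ be faces of types $I\subseteq J$. There is a scalar $a$ such
that $p_Fx=a\sum_{D\in F}x_DD$ for all $x\in\St(G)$. It is nonzero if and only if
$e(I)=e(J)$.
\end{lemma}
\begin{proof}
Let $U=\set{u\in W_J\colon\Des(u)\cap I=\emptyset}$. For $D\in F$, (B1) gives
\[
(p_Fx)_D=\sum_{u\in U}\;\sum_{C\colon\delta(C,D)=u}x_C
=\sum_{u\in U}(T_ux)_D=\Big(\sum_{u\in U}(-1)^{\ell(u)}\Big)x_D.
\]
The scalar is the value of the polynomial $W_J(t)/W_I(t)$ at $t=-1$.
\end{proof}

\begin{corollary}\label{cor:transport}
Let $G\in\cF_c$, and let $F$ be any face. If $\rk FG=\rk G$, then $FG\in\cF_c$, and
$p_F$ maps $\St(G)$ isometrically onto $\St(FG)$. Otherwise, $p_F\St(G)=0$.
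\end{corollary}
\begin{proof}
In the first case $GF=G$, and we apply (B3) and Lemma~\ref{lem:classes}. In the
second, let $I\subsetneq J$ be the types of $GF$ and $G$. Then
$e(I)\leq\abs{I}<\abs{J}=e(J)$, so $p_{GF}\St(G)=0$ by Lemma~\ref{lem:restrict}.
Now use $p_F=p_Fp_{GF}$ on $G$.
\end{proof}

The next proposition is the key step. It uses an alternating sum in the style of
Solomon~\cite{So69}. The idea that vectors killed by all shuffle operators are
fixed by the full twist $T_{\omega_S}^2$ is known from Nichols algebras: see
\cite{Fa11}.

\begin{proposition}\label{prop:span}
For each $k\geq0$, the space $V^k$ is the sum of the spaces $\St_J$, where $J$ runs
over the even subsets of $S$ of size $k$.
\end{proposition}
\begin{proof}
Call this sum $U^k$. Corollary~\ref{cor:transport} gives $U^k\subseteq V^k$. We
prove the reverse inclusion by induction on $r$, the case $r=0$ being trivial.

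By (B1), the sum of $p_F$ over the faces of type $J$ is the sum of $T_u$ over
those $u$ with $\Des(u)\cap J=\emptyset$. Only $\omega_S$ has descent set $S$, so
inclusion-exclusion gives $\sum_{F\in\cF}(-1)^{\rk F}p_F=T_{\omega_S}$. That is,
\begin{equation}\label{eq:E}
E:=\sum_{F\neq\cC}(-1)^{\rk F}p_F=T_{\omega_S}-(-1)^r.
\end{equation}
The first expression shows that $E$ preserves $V^k$, and the second that $E$ is
symmetric. Therefore
\[
V^k=EV^k\oplus(V^k\cap\ker E).
\]
For $F\neq\cC$, Lemma~\ref{lem:submodule} and the induction hypothesis give
$p_FV^k\subseteq V^k(F)\subseteq U^k$. So $EV^k\subseteq U^k$.

Now let $x\in V^k\cap\ker E$ be nonzero. By \eqref{eq:E},
$\norm{T_{\omega_S}x}=\norm{x}$. Since $\Delta$ is thick, we have
$\norm{T_sy}\geq\norm{y}$ for all $y\in V$, with equality only if $T_sy=-y$. Apply
this in turn to the letters of a reduced expression for $\omega_S$. Every
$s\in S$ occurs, so $x\in\St_S$.

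Choose an even set $I$ of size $e(S)$, and a face $F$ of type $I$ which meets the
support of $x$. By Lemma~\ref{lem:restrict}, $p_Fx\neq0$. As $x\in V^k$, this forces
$e(S)\geq k$. By Lemma~\ref{lem:inv}(c), there is an even set $J$ of size $k$, and
then $x\in\St_S\subseteq\St_J\subseteq U^k$.
\end{proof}

In an arrangement, a projectivity from a face to itself is the identity. A thick
building has many others. The fact that root elations induce projectivities is
due to Knarr~\cite{Kn88} in rank two, and to \cite{BSV24,BV25} in higher rank. We
include the argument we need.

\begin{lemma}\label{lem:holonomy}
Suppose $\Delta$ is irreducible and $F\neq\cC$. Then the group $\Pi(F)$ of
projectivities $F\to F$ acts irreducibly on $\St(F)\otimes\C$.
\end{lemma}
\begin{proof}
We may assume $\rk F\geq1$. If $r=2$, then $F$ is a panel of a thick generalized
polygon, and $\Pi(F)$ is doubly transitive on $F$ by \cite{Kn88}. This gives the
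claim.

If $r\geq3$, then $\Delta$ is Moufang, by a theorem of Tits
\cite[Chapter~7]{AB08}. Let $\alpha$ be a root whose wall contains the simplex
$F$, and let $g$ be in the root group of $\alpha$. Then $gF=F$. Such elements $g$
generate a group acting strongly transitively on $F$ (loc.\ cit.). The commutant
of this group on $V(F)\otimes\C$ is spanned by Hecke operators of $F$, which are
scalars on $\St(F)$. So the group is irreducible on $\St(F)\otimes\C$, and it
suffices to show that $g|_F\in\Pi(F)$.

Since $W$ is irreducible, any two nonzero vectors in a closed Weyl chamber have
positive inner product. Taking a chamber that contains the inward normal of
$\alpha$, we see that $\alpha$ contains nonempty simplices of every type off its
wall. Let $G$ be one whose type is opposite to that of $F$. By the definition of
a root group, $g$ fixes an apartment of $G$ pointwise, along with all chambers of
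$G$ adjacent to it. By Tits' rigidity theorem \cite[Theorem~4.1.1]{Ti74}, $g$
fixes every chamber of $G$.

Let $H$ be opposite to $G$. Then so is $gH$, and for $C\in H$,
\[
gC=g\,p_Hp_GC=p_{gH}\,g\,p_GC=p_{gH}p_GC.
\]
So $g|_H$ is a projectivity. By (B4), there is a projectivity
$\theta\colon F\to H$. Then $g\theta g^{-1}\colon F\to gH$ is a projectivity too,
and $g|_F=(g\theta g^{-1})^{-1}\circ g|_H\circ\theta$.
\end{proof}

\subsection{The main result}
For each conjugacy class $c$ of involutions, form the external direct sum
\[
M_c=\bigoplus_{G\in\cF_c}\St(G).
\]
We make $M_c$ a module by the rule of Corollary~\ref{cor:transport}: $p_F$ carries
the summand $\St(G)$ to the summand $\St(FG)$ if $\rk FG=\rk G$, and kills it
otherwise. The map $\phi_c\colon M_c\to V^{k(c)}$ which adds up the components is
then a module homomorphism.

Let $\Gamma_c$ be the operator on $M_c$ whose block from $\St(G)$ to $\St(F)$ is
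$p_F$ if $F$ and $G$ are parallel, and zero otherwise. It is symmetric by (B3),
and its diagonal blocks are identities. Put
\[
L_c=M_c/\ker\Gamma_c.
\]
Finally, let $q_u$ be the number of chambers at Weyl distance $u$ from $C_0$. If
all panels have $q+1$ chambers, then $q_u=q^{\ell(u)}$.

\begin{theorem}\label{th:main}
Let $\Delta$ be a finite thick building.
\begin{enumerate}
\item[(a)] Each $L_c$ is a quotient module of $M_c$, and the maps $\phi_c$ induce
isomorphisms of modules
\[
\bigoplus_{c\colon k(c)=k}L_c\cong V^k/V^{k+1}.
\]
\item[(b)] The dimension of $L_c$ is the sum of $q_u$ over those $u\in W$ for which
$\omega_{\Des(u)}\in c$.
\item[(c)] Suppose $\Delta$ is irreducible. If $-1\in W$, then $K$ acts on
$L_{\set{-1}}$ as the scalar $w_\cC$. All the other modules $L_c$ are absolutely
simple, and no two are isomorphic.
\end{enumerate}
\end{theorem}

That is, one change of basis puts $K$ in block triangular form for all weights at
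once, with a block for each class of involutions. The block for $c$ is a quotient
of a simple process: a face in $\cF_c$ moves by the face product, carries a
Steinberg cycle with it, and is killed if its rank drops. As in \cite{De12}, we
obtain eigenvectors of $K$ by pushing forward those of the walk on faces.

\begin{corollary}\label{cor:eigenvectors}
The characteristic polynomial of $K$ is $\prod_c\det(\lambda-K\mid L_c)$. Fix
$\lambda\in\C$. For each $c$, lift a basis of the generalized $\lambda$-eigenspace
in $L_c\otimes\C$ to generalized $\lambda$-eigenvectors in $M_c\otimes\C$. Then the
images of these vectors under the maps $\phi_c$ form a basis of the generalized
$\lambda$-eigenspace of $K$.
\end{corollary}

The corollary follows from (a), since taking a generalized eigenspace is exact.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $k=k(c)$ and $x\in M_c$. We have $\phi_c(x)\in V^{k+1}$ if and only if
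$p_F\phi_c(x)=0$ for all $F$ of rank $k$. For such a face $F$,
Corollary~\ref{cor:transport} shows that $p_F$ kills $\St(G)$ unless $F$ and $G$ are
parallel. So, by Lemma~\ref{lem:classes},
\begin{equation}\label{eq:gram}
p_F\phi_c(x)=\begin{cases}
(\Gamma_cx)_F&\text{if $F\in\cF_c$;}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Hence $\ker\Gamma_c=\phi_c^{-1}(V^{k+1})$. This is a submodule, and $L_c$ embeds in
$V^k/V^{k+1}$.

By Proposition~\ref{prop:span} and Lemmas~\ref{lem:inv}(c) and \ref{lem:basis}, the
vectors $b(C)$ with $e(J(C))\geq k$ form a basis of $V^k$. So those with
$e(J(C))=k$ give a basis of $V^k/V^{k+1}$. By Lemma~\ref{lem:basis} again, the image
of $L_c$ is spanned by the members of this basis for which $J(C)$ contains an even
set $I$ with $\omega_I\in c$. By Lemma~\ref{lem:inv}(a) and (b), these are exactly
the $b(C)$ with $\omega_{J(C)}\in c$. As $c$ runs over the classes with $k(c)=k$,
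these sets partition the basis. This proves (a) and (b).

If $c=\set{-1}$, then $\cF_c=\set{\cC}$, and $p_F$ kills $M_c$ for all $F\neq\cC$.
Suppose $c\neq\set{-1}$, and extend scalars to $\C$. Let $N$ be a submodule of $M_c$
which properly contains $\ker\Gamma_c$. Choose $x\in N$ and $F\in\cF_c$ with
$(\Gamma_cx)_F\neq0$. In the module $M_c$, the vector $p_Fx$ is $(\Gamma_cx)_F$, placed
in the summand $\St(F)$. So $N\cap\St(F)$ is nonzero. It is stable under $\Pi(F)$,
so it equals $\St(F)$ by Lemma~\ref{lem:holonomy}. Then $N=M_c$ by
Lemma~\ref{lem:classes}, and $L_c$ is absolutely simple.

Last, suppose $c\neq c'$ and $k(c)\leq k(c')$. For $F\in\cF_c$, the operator $p_F$ is
nonzero on $L_c$ and zero on $M_{c'}$. So $L_c\not\cong L_{c'}$.
\end{proof}

\begin{example}[Example~\ref{ex:flags}, continued]\label{ex:sizes}
For flags in $\FF_q^n$ there is one block for each $k$ with $0\leq k\leq n/2$. Here
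$e(J)$ is the largest size of a subset of $J\subseteq\set{1,\ldots,n-1}$ with no two
consecutive elements. So the $k$th block has size $\sum q^{\ell(u)}$, summed over the
permutations having $k$, but not $k+1$, pairwise nonconsecutive descents. For the
$315$ flags in $\FF_2^4$, the sizes are $1$, $174$ and $140$.

For a generalized quadrangle of order $(q,q)$, the blocks have sizes $1$,
$q+q^2+q^3$, $q+q^2+q^3$ and $q^4$. The last one is scalar.
\end{example}

\section{Eigenvalues and convergence}
\subsection{Real eigenvalues}
The eigenvalues of a BHR walk are real because they are sums of weights. There is
a second explanation, which does not need associativity. For $0<z<1$, consider the
symmetric bilinear form $B_z(C,D)=z^{d(C,D)}$ on $V$. For arrangements this is
Varchenko's form~\cite{Va93}: see also \cite{BS94}, and \cite{De02} for its relation
to the filtration.

\begin{proposition}\label{prop:definite}
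Suppose that $B_z$ is positive definite on $V(F)$ for all $0<z<1$ and all
$F\neq\cC$ with $w_F>0$. Then the eigenvalues of $K$ are real. This is the case if
the type of each such $F$ consists of commuting generators, and so for all weights
if $r\leq2$.
\end{proposition}
\begin{proof}
The face $\cC$ only adds a scalar to $K$, so we omit it. Below, $F$ runs over the
remaining faces of positive weight. Let $p^z_FC=z^{d(C,FC)}FC$. By (B1),
$B_z(p_F^zx,y)=B_z(x,y)$ whenever $y\in V(F)$. Let $Y=\bigoplus_FV(F)$, with the inner
product $B=\bigoplus_FB_z$, and define
\begin{equation}\label{eq:alphabeta}
\alpha\colon V\to Y,\quad \alpha x=(\sqrt{w_F}\,p_F^zx)_F,\qquad
\beta\colon Y\to V,\quad \beta y=\sum_F\sqrt{w_F}\,y_F.
\end{equation}
Then $B(\alpha\beta y,y')=B_z(\beta y,\beta y')$, so $\alpha\beta$ is self-adjoint. It has
the same nonzero eigenvalues as $\beta\alpha=\sum_Fw_Fp_F^z$, which tends to $K$ as
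$z\to1$. So the eigenvalues of $K$ are real.

If the generators in the type of $F$ commute, then $F$ is a product of panels. On a
panel, $B_z$ is $1-z$ times the identity plus $z$ times the all-ones matrix. This is
positive definite, and on $F$ we have a tensor product of such matrices.
\end{proof}

The same proof applies to any arrangement, since its chambers embed isometrically in a
cube. In rank two we can be more explicit. To measure convergence, let
\[
\bar d(t)=\max_{C,D\in\cC}\tfrac12\norm{K^tC-K^tD}_1.
\]
This is the $\ell^1$ operator norm of $K^t$ on $V^1$. It bounds the total variation
distance from $K^tC$ to any stationary distribution.

\begin{proposition}\label{prop:panels}
Suppose $w$ is supported on panels and chambers, and each panel has at most $q+1$
chambers. Let $\Gamma_w$ be the symmetric operator on $\bigoplus_{\rk P=1}\St(P)$ whose
block from $\St(Q)$ to $\St(P)$ is $\sqrt{w_Pw_Q}\,p_P$ if $P$ and $Q$ are parallel, and
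zero otherwise. For $\lambda\neq0$, the map $y\mapsto\sum_P\sqrt{w_P}\,y_P$ is an
isomorphism from the $\lambda$-eigenspace of $\Gamma_w$ to the generalized
$\lambda$-eigenspace of $K$ on $V^1$, which consists of eigenvectors. If $\lambda_*$ is the
spectral radius of $\Gamma_w$, then for $t\geq1$,
\[
\lambda_*^t\leq\bar d(t)\leq\sqrt{(q+1)/2}\;\lambda_*^{t-1}.
\]
\end{proposition}
\begin{proof}
Use \eqref{eq:alphabeta} with $z=1$ to define maps between $V^1$ and $\bigoplus_P\St(P)$.
Chambers act by zero on $V^1$, so $K=\beta\alpha$ there, while $\alpha\beta=\Gamma_w$. This
gives the first claim and the lower bound. For the upper bound, write
$K^t=\beta\Gamma_w^{t-1}\alpha$ on $V^1$. We have $\norm{\alpha(C-D)}\leq\sqrt2$, and
$\norm{\beta y}_1\leq\sqrt{q+1}\,\norm{y}$ by the Cauchy-Schwarz inequality.
\end{proof}

We can now say exactly which buildings share the reality of the BHR spectrum.

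\begin{theorem}\label{th:real}
Let $\Delta$ be a finite thick building. The eigenvalues of $K$ are real for every
probability distribution $w$ if and only if the Coxeter diagram of $\Delta$ has at most one
edge.
\end{theorem}
\begin{proof}
If there is at most one edge, then $\Delta=\Delta_0\times\Delta_1\times\cdots\times\Delta_m$,
where $\Delta_0$ has rank at most two and the other factors have rank one. Faces are
products, and projections act coordinatewise. For $i\geq1$, filter the chamber space of
$\Delta_i$ by its sum-zero subspace. On this subspace and on the quotient, each projection
of $\Delta_i$ acts as $0$ or $1$. So $K$ is block triangular, and each diagonal block is a
nonnegative combination of projections of $\Delta_0$. Proposition~\ref{prop:definite} shows
that the eigenvalues are real.

For the converse, we use the following configuration. Let $Q$ be a panel in a thick
generalized $m$-gon, where $m\geq3$, and regard panels as vertices of the incidence graph.
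A vertex at distance $m-1$ from $Q$ has at least two neighbours $P_1,P_2$ opposite to $Q$.
These are parallel to $Q$. They are not parallel to each other, since their distance is
$2<m$. As sets of chambers, $Q$, $P_1$ and $P_2$ are disjoint. We call $(P_1,P_2)$ a
{\em fork} over $Q$. Write $p_i=p_{P_i}$, choose a nonzero $x_0\in\St(Q)$, and let
$x_i=p_ix_0$. Then
\begin{equation}\label{eq:fork}
p_Qx_i=x_0,\qquad p_ix_i=x_i,\qquad p_1p_2=p_2p_1=0\text{ on }V^1.
\end{equation}

Suppose first that the diagram has two edges $\set{s,t}$ and $\set{s,t'}$ with a common node.
Let $Q$ be an $s$-panel, and let $R,R'$ be the faces of these two types that contain it.
Then $RR'=R'R=R\cap R'=Q$, so $p_R=p_Q$ on $R'$, and $p_{R'}=p_Q$ on $R$. Choose forks
$(P_1,P_2)$ in $R'$ and $(P_3,P_4)$ in $R$ over $Q$, and define $x_1,\ldots,x_4$ from the same
$x_0$. By (B2), $p_ix_j=x_i$ when $P_i$ and $P_j$ belong to different forks. Take
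\[
9K=2p_R+p_1+4p_2+p_3+p_4,
\]
and let $y=x_3+x_4$. The vectors $x_0,x_1,x_2,y$ have disjoint supports, and $9K$ acts on them
by
\begin{align*}
x_0&\mapsto2x_0+x_1+4x_2+y,& x_1&\mapsto2x_0+x_1+y,\\
x_2&\mapsto2x_0+4x_2+y,& y&\mapsto2x_1+8x_2+3y.
\end{align*}
The characteristic polynomial is $f=\lambda^4-10\lambda^3+15\lambda^2+12\lambda-24$. A real
polynomial with only real roots satisfies $(f')^2\geq ff''$ on $\R$. At $\lambda=3/2$, however,
$f=-15/16$, $f'=3$ and $f''=-33$. So $K$ has a nonreal eigenvalue.

Otherwise, two edges are components of the diagram, and $\Delta$ has a face $R\times R'$ which
is a product of two thick generalized polygons. Choose a fork in each factor, using primes for
the second. By \eqref{eq:fork}, the vector $y=x_1'+x_2'-\sqrt2\,x_0'$ satisfies
\begin{equation}\label{eq:negative}
(p_{Q'}+p_1'+p_2')y=(1-\sqrt2)y.
\end{equation}
Give weight $1/4$ to each of the faces $Q\times R'$, $P_1\times Q'$, $P_2\times P_1'$ and
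$P_2\times P_2'$. On $V(R)\otimes V(R')$, we have
\[
4K=p_Q\otimes1+p_1\otimes p_{Q'}+p_2\otimes(p_1'+p_2').
\]
Let $a=x_0\otimes y$ and $b=x_1\otimes p_{Q'}y+x_2\otimes(p_1'+p_2')y$. By \eqref{eq:fork} and
\eqref{eq:negative}, $4Ka=a+b$ and $4Kb=(1-\sqrt2)a+b$. So $(4K-1)^2$ has the negative
eigenvalue $1-\sqrt2$, and again $K$ has a nonreal eigenvalue.
\end{proof}

Equation \eqref{eq:negative} shows that a single edge is already enough to produce negative,
irrational eigenvalues from rational weights. The next example shows that symmetric weights
need not give a real spectrum.

\begin{example}[Example~\ref{ex:sizes}, continued]
Let $w$ be uniform on the $50$ subspaces of $\FF_2^4$ of dimension $1$ or $2$. Fix a hyperplane
$H$. For $1\leq i\leq3$, let $f_i(C)$ be $1$ if the $i$-dimensional member of $C$ lies in $H$, and
$0$ otherwise. Counting subspaces gives the following values of $\sum_Ff_i\circ p_F$, modulo
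constant functions:
\[
\begin{array}{c|c|c}
 & \dim F=1 & \dim F=2\\ \hline
f_1 & 0 & f_1+4f_2+16f_3\\
f_2 & 6f_1+f_2 & 0\\
f_3 & 4f_2+3f_3 & 4f_1+2f_2+f_3
\end{array}
\]
So the roots of $\lambda^3-6\lambda^2-79\lambda-420$ are eigenvalues of $50K$. Only one of them is
real.
\end{example}

\subsection{Universality}
A Markov chain on a finite set $X$, with transition probabilities $P(x,y)$, is a {\em lumping}
of the walk if there is a set $\Omega\subseteq\cC$ which the walk cannot leave, and a surjection
$\kappa\colon\Omega\to X$, such that
\[
\sum_{F\colon\kappa(FC)=y}w_F=P(\kappa(C),y)\quad\text{for all $C\in\Omega$ and $y\in X$.}
\]
In this case $P$ is a subquotient of $K$. So a lumping of a BHR walk has real, nonnegative
eigenvalues. Buildings behave quite differently.

\begin{theorem}\label{th:universal}
Fix a prime power $q$. Every finite Markov chain with positive rational transition probabilities
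is a lumping of a walk on complete flags in $\FF_q^n$, for some $n$, with $w$ uniform on its
support.
\end{theorem}

The proof uses the following construction twice. Suppose we are given vector spaces $Y_i$,
indexed by a finite set, and a subspace $\Lambda_{ij}\subseteq Y_i\oplus Y_j$ for each unordered
pair of distinct indices. Form the external direct sums
\[
Z=\bigoplus_iY_i\oplus\bigoplus_{\set{i,j}}\Lambda_{ij},\qquad
B_i=Y_i\oplus\bigoplus_{j\neq i}\Lambda_{ij}\subseteq Z.
\]
Let $\theta_i\colon B_i\to Y_i$ be the identity on $Y_i$ and the coordinate projection on each
$\Lambda_{ij}$. For $j\neq i$ we have $B_i\cap B_j=\Lambda_{ij}$, so for any subspace
$L\subseteq Y_i$,
\begin{equation}\label{eq:relation}
\theta_j\big(\theta_i^{-1}(L)\cap B_j\big)
=\set{y'\in Y_j\colon(y,y')\in\Lambda_{ij}\text{ for some }y\in L}.
\end{equation}
If $L\neq0$, the subspace $\theta_i^{-1}(L)$ determines both $i$ and $L$: it meets $Y_i$ in $L$, and
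every other $Y_j$ in $0$.

\begin{proof}[Proof of Theorem~\ref{th:universal}]
We first replace the given chain $P_0$ by one with more symmetry. Its stationary distribution is
proportional to a vector of positive integers $n_x$. Split each state $x$ into $n_x$ copies, and
move from a copy of $x$ to a given copy of $y$ with probability $P_0(x,y)/n_y$. This is a doubly
stochastic chain $P_1$, on a set $X_1$, which lumps to $P_0$. Let $P=P_1\otimes P_1^{\top}$, a chain
on $\Xi=X_1\times X_1$. It lumps to $P_1$, so it is enough to realize $P$.

Regard $P$ and permutations of $\Xi$ as operators on $\R^\Xi$, and let $\tau$ exchange the two
coordinates of $\Xi$. Then $\tau P$ is symmetric. Choose an integer $h\geq3$ for which the entries
of $hP$ are integers, all at least $2$. The matrix $h\tau P-\tau-1$ is symmetric, with nonnegative
integer entries and all row sums $h-2$. By K\"onig's theorem, it is a sum of permutations
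$\gamma_1+\cdots+\gamma_{h-2}$. Extend the indices to $\Z/(2h-2)$ by $\gamma_0=\gamma_{h-1}=1$ and
$\gamma_{-a}=\gamma_a^{-1}$. Then $\sum_a\gamma_a=2h\tau P-2\tau$, so
\begin{equation}\label{eq:P}
2+\sum_{a\in\Z/(2h-2)}\tau\gamma_a=2hP.
\end{equation}

Let $U$ be the $\FF_q$-vector space with basis $\Xi$. Apply the construction above to copies of $U$
indexed by $\Z/(2h-2)$, taking $\Lambda_{ab}=\set{(u,\gamma_{b-a}u)\colon u\in U}$. This does not
depend on the order of $a$ and $b$. We obtain a space $Y$, subspaces $N_a\subseteq Y$, and
surjections $\psi_a\colon N_a\to U$. By \eqref{eq:relation},
\begin{equation}\label{eq:inner}
\psi_b\big(\psi_a^{-1}(L)\cap N_b\big)=\gamma_{b-a}L
\end{equation}
for all $L\subseteq U$ and $a\neq b$. Clearly this holds for $a=b$ as well.

For $1\leq i\leq2h-1$, choose a bijection $j\mapsto[ij]$ from $\set{1,\ldots,2h-1}-\set{i}$ to
$\Z/(2h-2)$. Apply the construction again, to $2h-1$ copies of $Y$, taking
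\[
\Lambda_{ij}=\set{(y,y')\in N_{[ij]}\oplus N_{[ji]}\colon\psi_{[ji]}(y')=\tau\psi_{[ij]}(y)}.
\]
This does not depend on the order of $i$ and $j$, since $\tau^2=1$. We obtain a space
$Z\cong\FF_q^n$ and surjections $\theta_i\colon B_i\to Y$. Let $F_i$ be the partial flag
$\ker\theta_i\subset B_i$ in $Z$. Give weight $1/(2h)$ to each $F_i$ and to the face $\cC$.

For $i\neq j$ and $\xi\in\Xi$, define a subspace of $Z$ by
\[
L(i,j,\xi)=\theta_i^{-1}\psi_{[ij]}^{-1}(\FF_q\xi).
\]
It determines $(i,j,\xi)$, by the observation following \eqref{eq:relation}. The kernels of the
$\psi_a$ have equal dimensions, and so do those of the $\theta_i$. Hence these subspaces all have the
same dimension, and a complete flag has at most one of them as a member. Let $\Omega$ be the set of
complete flags that have one, and let $\kappa$ record $\xi$.

Suppose $L=L(i,j,\xi)$ is a member of $C$. Since $\ker\theta_i\subseteq L\subseteq B_i$, it is also a
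member of $F_iC$, by Example~\ref{ex:flags}. For $k\neq i$, the flag $F_kC$ has the member
\[
(L\cap B_k)+\ker\theta_k=\theta_k^{-1}\theta_k(L\cap B_k)=L\big(k,i,\tau\gamma_{[ik]-[ij]}\xi\big),
\]
using first \eqref{eq:relation} and then \eqref{eq:inner}. So the walk stays in $\Omega$. The two
faces $\cC$ and $F_i$ leave $\xi$ unchanged, and $[ik]-[ij]$ runs once through $\Z/(2h-2)$ as $k$
runs over the indices other than $i$. By \eqref{eq:P}, the next value of $\kappa$ has distribution
$P\xi$.
\end{proof}

\begin{corollary}
Every rational square matrix with spectral radius less than $1$ is similar to a subquotient of the
transition matrix of a walk on flags over $\FF_q$. The eigenvalues of walks on finite thick buildings
with rational weights are precisely $1$ and the algebraic numbers all of whose conjugates lie in the
open unit disc.
\end{corollary}
\begin{proof}
Such a matrix $M$ is a strict contraction for some norm. Approximating the unit ball, we find a
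full-dimensional rational polytope which $M$ maps into its interior. For each vertex $v$, write
$Mv=\sum_{v'}P(v,v')v'$ as a convex combination of all the vertices, with positive rational
coefficients. Then $M$ is a quotient of $P$, and Theorem~\ref{th:universal} applies.

Companion matrices show that all the numbers listed occur. Conversely, each recurrent class of a walk
contains a chamber $FC$ with $w_F>0$. This chamber is fixed by $p_F$, so the class is aperiodic. Hence
$1$ is the only eigenvalue outside the open unit disc. If $w$ is rational, the spectrum is also closed
under Galois conjugation.
\end{proof}

\subsection{The rate of convergence}
For an arrangement, Brown and Diaconis~\cite{BD98} bound the distance to stationarity by
$\sum_H\lambda_H^t$, where $\lambda_H$ is the weight of the faces lying in the hyperplane $H$. They do
so by estimating the probability that $t$ random faces fail to multiply to a chamber. We follow the
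same approach, with the symmetry of $d$ taking the place of the hyperplanes.

Suppose $r\geq1$. Let $F_1,F_2,\ldots$ be independent faces with distribution $w$. The image of
$u_t=p_{F_t}\cdots p_{F_1}\colon\cC\to\cC$ is a face, by (B3). Let $a_t$ be the probability that it is
not a chamber. Each projection maps a panel either bijectively to a panel, or to a single chamber.
Define a matrix indexed by the panels by
\[
A(P,Q)=\sum_{F\colon FP=Q}w_F.
\]
Let $\rho$ be its spectral radius, and let $N$ be the number of panels. For an arrangement, the same
definition gives $\rho=\max_H\lambda_H$.

\begin{theorem}\label{th:coupling}
For all weights and all $t\geq1$,
\[
\rho^t\leq a_t\leq N\rho^t\qquad\text{and}\qquad\bar d(t)\leq N\rho^t.
\]
If $\rho<1$, the stationary distribution is unique, and it is the law of the chamber
$F_1(F_2(F_3\cdots))$.
\end{theorem}
\begin{proof}
Let $s_t(P)=\sum_QA^t(P,Q)$, the probability that $u_t$ is injective on $P$. Since $\cC$ is connected by
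galleries, $u_t$ is nonconstant exactly when it is injective on some panel. So
$\max_Ps_t(P)\leq a_t\leq\sum_Ps_t(P)$. It follows that $a_t\geq\rho^t$ and $a_t^{1/t}\to\rho$.

Define a symmetric form on $V^1$ by $\langle x,y\rangle=\sum_{C,D}d(C,D)x_Cy_D$. By (B1), we have
$d(FC,D)=d(FC,FD)+d(FD,D)$. The last term contributes nothing when the coordinates of $x$ sum to zero,
so
\[
\langle p_Fx,y\rangle=\langle p_Fx,p_Fy\rangle=\langle x,p_Fy\rangle.
\]
Thus $u_t^*=p_{F_1}\cdots p_{F_t}$ is adjoint to $u_t$, and it has the same distribution.

Suppose a panel $Q$ lies in the image of $u_t$. Let $y=D-D'$ for distinct $D,D'\in Q$, and write
$y=u_tx$ with $x\in V^1$. Then $\langle x,u_t^*y\rangle=\langle y,y\rangle=-2$. So $u_t^*y\neq0$, and
$u_t^*$ is injective on $Q$.

Whenever $u_t$ is nonconstant, select a panel in its image by some fixed rule. Let $\mu(Q)$ be the
probability of selecting $Q$. Then $\sum_Q\mu(Q)=a_t$, and we have just shown that
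$\mu(Q)\leq s_t(Q)$. The map $u_{2t}$ is nonconstant if its last $t$ steps are injective on the selected
panel. By independence and the Cauchy-Schwarz inequality,
\[
a_{2t}\geq\sum_Q\mu(Q)s_t(Q)\geq\sum_Q\mu(Q)^2\geq a_t^2/N.
\]
Iterating, $a_t/N\leq(a_{2^jt}/N)^{2^{-j}}$ for all $j$. The right-hand side tends to $\rho^t$, so
$a_t\leq N\rho^t$.

Running the walk from two chambers with the same faces gives $\bar d(t)\leq a_t$. If $\rho<1$, this
proves uniqueness. In that case the images of the maps $u_t^*$ decrease almost surely to a single
chamber, and its law is the limit of $K^tC$.
\end{proof}

\begin{remark}
Theorem~\ref{th:main} fails without thickness. For the arrangement of type $B_2$, the layers of the
filtration have dimensions $1,4,3$, whereas putting $q=1$ in Example~\ref{ex:sizes} would give $1,6,1$.
The difference comes from the kernel of the operator \eqref{eq:E}. A common generalization to buildings
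with both thick and thin panels would have to involve both flats and involutions.

We have shown that the blocks are simple as modules. We have not shown that their characteristic
polynomials are irreducible as polynomials in $\lambda$ and the weights, and we leave this as a question.
\end{remark}

\begin{thebibliography}{ABGS26}

\bibitem[AB08]{AB08}
P.~Abramenko and K.~S. Brown, \emph{Buildings: theory and applications}, Graduate Texts in
Mathematics, vol. 248, Springer, 2008.

\bibitem[ABGS26]{ABGS26}
A.~Ayyer, S.~Brauner, J.~de~Gier, and A.~Schilling, \emph{$q$-deformations of the Tsetlin library},
arXiv:2601.21195.

\bibitem[BHR99]{BHR99}
P.~Bidigare, P.~Hanlon, and D.~Rockmore, \emph{A combinatorial description of the spectrum for the
Tsetlin library and its generalization to hyperplane arrangements}, Duke Math. J. \textbf{99} (1999),
135--174.

\bibitem[Bj84]{Bj84}
A.~Bj\"orner, \emph{Some combinatorial and algebraic properties of Coxeter complexes and Tits
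buildings}, Adv. Math. \textbf{52} (1984), 173--212.

\bibitem[BS94]{BS94}
M.~Bo\.zejko and R.~Speicher, \emph{Completely positive maps on Coxeter groups, deformed commutation
relations, and operator spaces}, Math. Ann. \textbf{300} (1994), 97--120.

\bibitem[BCR23]{BCR23}
S.~Brauner, P.~Commins, and V.~Reiner, \emph{Invariant theory for the free left-regular band and a
$q$-analogue}, Pacific J. Math. \textbf{322} (2023), 251--280.

\bibitem[Br00]{Br00}
K.~S. Brown, \emph{Semigroups, rings, and Markov chains}, J. Theoret. Probab. \textbf{13} (2000),
871--938.

\bibitem[BD98]{BD98}
K.~S. Brown and P.~Diaconis, \emph{Random walks and hyperplane arrangements}, Ann. Probab.
\textbf{26} (1998), 1813--1854.

\bibitem[BSV24]{BSV24}
S.~Busch, J.~Schillewaert, and H.~Van~Maldeghem, \emph{Groups of projectivities and Levi subgroups in
spherical buildings of simply laced type}, arXiv:2407.09226.

\bibitem[BV25]{BV25}
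S.~Busch and H.~Van~Maldeghem, \emph{Groups of projectivities in spherical buildings of non-simply
laced type}, arXiv:2507.02441.

\bibitem[De02]{De02}
G.~Denham, \emph{The Orlik-Solomon complex and Milnor fibre homology}, Topology Appl. \textbf{118}
(2002), 45--63.

\bibitem[De12]{De12}
G.~Denham, \emph{Eigenvectors for a random walk on a hyperplane arrangement}, Adv. in Appl. Math.
\textbf{48} (2012), 312--324; arXiv:1010.0232.

\bibitem[Di98]{Di98}
P.~Diaconis, \emph{From shuffling cards to walking around the building: an introduction to modern
Markov chain theory}, Doc. Math., Extra Vol. ICM I (1998), 187--204.

\bibitem[DS87]{DS87}
A.~Dress and R.~Scharlau, \emph{Gated sets in metric spaces}, Aequationes Math. \textbf{34} (1987),
112--120.

\bibitem[Fa11]{Fa11}
X.~Fang, \emph{On defining ideals and differential algebras of Nichols algebras}, J. Algebra
\textbf{346} (2011), 299--331.

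\bibitem[Kn88]{Kn88}
N.~Knarr, \emph{Projectivities of generalized polygons}, Ars Combin. \textbf{25B} (1988), 265--275.

\bibitem[Lu06]{Lu06}
G.~Lusztig, \emph{A $q$-analogue of an identity of N.~Wallach}, Studies in Lie theory, Progr. Math.,
vol. 243, Birkh\"auser, 2006, pp.~405--410.

\bibitem[Ma01]{Ma01}
S.~Mahajan, \emph{Shuffles on Coxeter groups}, arXiv:math/0108094.

\bibitem[Ri82]{Ri82}
R.~W. Richardson, \emph{Conjugacy classes of involutions in Coxeter groups}, Bull. Austral. Math. Soc.
\textbf{26} (1982), 1--15.

\bibitem[So69]{So69}
L.~Solomon, \emph{The Steinberg character of a finite group with $BN$-pair}, Theory of finite groups,
Benjamin, 1969, pp.~213--221.

\bibitem[Sp74]{Sp74}
T.~A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. \textbf{25} (1974),
159--198.

\bibitem[Ti74]{Ti74}
J.~Tits, \emph{Buildings of spherical type and finite BN-pairs}, Lecture Notes in Mathematics,
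vol. 386, Springer, 1974.

\bibitem[Va93]{Va93}
A.~Varchenko, \emph{Bilinear form of real configuration of hyperplanes}, Adv. Math. \textbf{97} (1993),
110--144.

\bibitem[VG87]{VG87}
A.~N. Varchenko and I.~M. Gel\cprime fand, \emph{Heaviside functions of a configuration of
hyperplanes}, Funct. Anal. Appl. \textbf{21} (1987), 255--270.

\end{thebibliography}
\end{document}
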